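\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Converting Jamming into Loss in Quantum Light Detection and Ranging}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum induced coherence (QuIC) light detection and ranging (LiDAR) suppresses background noise by leaving the returned light undetected, but a phase-matched laser can still jam it. We propose a design whose second nonlinear stage is an up-conversion, and prove that it turns jamming into loss. With a photon pair entangled over $M$ modes and with $d$ range bins, no injected light, of any power or quantum state, produces a false echo with probability above $d/M$. For arbitrary quantum inputs, the jammed scene can be made to act as a mixture of pure-loss channels. Hence, when photons are limited and modes are not, sensing in a thermal background of brightness $N_B$ is exactly equivalent to noiseless sensing with the reflectance divided by $1+N_B$, for every task. We also find the exact minimax ranging error against all jammers of given mean brightness, and the exact error exponent of phase-coherent ranging. The results are theoretical and assume ideal single-photon frequency conversion.
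\end{abstract}

\maketitle

Entanglement helps a LiDAR to find a weak echo in strong noise. In quantum illumination, a probe is sent to the object and its entangled partner is kept as a reference \cite{lloyd,tan}. For an object of reflectance $\kappa\ll1$ in a thermal background of $N_B\gg1$ photons per mode, two-mode squeezed light ranges with an error exponent of $2\kappa/N_B$ per photon \cite{zhuang}. Receivers that obtain all \cite{liao} or part \cite{jeon} of this advantage have been designed. Nair and Gu bounded the performance of every transmitter by noting that a thermal channel is a loss channel of transmissivity $\kappa/(1+N_B)$ followed by an amplifier \cite{nairgu}. Pannu, Helmy and El Gamal reached that bound for target detection with high-dimensional Bell pairs, and applied these pairs to target finding \cite{pannu1,pannu2,shapiro}. Sum-frequency receivers \cite{sfg} and correlation-to-displacement receivers \cite{c2d} reduce the squeezed-light problem to one with noisy coherent states. These analyses assume thermal noise, and each concerns particular tasks or probes.

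The Zou-Wang-Mandel effect \cite{zwm} offers another approach, in which the returned light is never detected. Qian \emph{et al.} used it to build the QuIC LiDAR \cite{qian}, and its tolerance of thermal light has since been studied further \cite{ma,chen}. The returned light does, however, stimulate down-conversion in the second pass through the crystal. In Ref.~\cite{qian}, a phase-matched laser 43.7 dB above the echo reduced the signal-to-noise ratio in the affected pixels to one. Coincidence rangefinders have been tested against classical jamming \cite{mrozowski}, but we know of no guarantee that covers every state a jammer can send.

In this Letter, we give such a guarantee and show that it is optimal. We replace the second down-conversion by an up-conversion, which cannot emit a photon without consuming a reference photon. The jammer can then weaken the echo, but can hardly create one. The conversion is also coherent, so any quantum state can be passed through it. This turns the one-way reduction of Ref.~\cite{nairgu} into an equivalence, valid for all probes, all linear scenes and all tasks. We use these results to solve two ranging problems exactly.

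We describe the scene by a $d\times k$ matrix $R$ with $\|R\|\le1$. It maps $k$ probe modes to $d$ received modes, which may be range bins or pixels. The scene is static over many slots $j$ (for example, pulses), and in each slot
\begin{equation}
b_j=R\beta_j+(1-RR^\dagger)^{1/2}\epsilon_j .
\label{scene}
\end{equation}
Here $\beta_j$, $\epsilon_j$ and $b_j$ are columns of annihilation operators for the probe, background and received light. The background includes the jammer. It may be in any state, entangled across bins and slots, and may depend on $R$ and on the design of the LiDAR. We assume only that it is uncorrelated with the light of the LiDAR. An adversary who intercepts the probe and resends it is therefore outside the model. We write $|J\rangle$ for a purification of the background with the probe modes in vacuum. For a block of $M>d$ slots, the brightness matrix is $N_{hh'}=M^{-1}\sum_j\langle J|b^\dagger_{h'j}b_{hj}|J\rangle$.

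The transmitter down-converts one pump photon, in a mode $u\in\C^k$ with $\|u\|=1$, into a pair spread over the block,
\begin{equation}
|\Psi_u\rangle=\frac1{\sqrt M}\sum_{j=1}^M|j\rangle\otimes\sum_iu_i\beta^\dagger_{ij}|J\rangle ,
\label{pair}
\end{equation}
where $|j\rangle$ is the reference photon in slot $j$. In the receiver, the reference photon combines with a received photon from the same slot to give a sum-frequency photon $|h\rangle$, labeled by the bin. The coupling operator $K$ and its normalized form $W$ are
\begin{equation}
K=\sum_{h,j}|h\rangle\langle j|\otimes b_{hj},\quad
\Gamma=KK^\dagger,\quad W=\Gamma^{-1/2}K .
\label{receiver}
\end{equation}
A complete conversion maps $|\Psi\rangle$ to $W|\Psi\rangle\oplus(1-\Pi)|\Psi\rangle$, where $\Pi=W^\dagger W$ is a projector. The first term contains the sum-frequency photon and the second the unconverted reference photon. If there is no reference photon, nothing happens. This map is realized by adiabatic passage and does not depend on the background (see Supplementary Materials, which contain all proofs). Only sum-frequency photons reach the detector, at most one per transmitted photon. For $d=1$, $\Pi$ is essentially the measurement of Ref.~\cite{pannu1}.

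Our first result is that for every scene, every background and every $M>d$,
\begin{equation}
\big\|W|\Psi_u\rangle-\hat\Lambda\,(Ru\otimes|J\rangle)\big\|^2\le\frac dM ,
\label{main}
\end{equation}
where $\hat\Lambda=(M-d)(M\Gamma)^{-1/2}$ satisfies $0\le\hat\Lambda\le1$. The converted light is thus the true echo $Ru$, attenuated by $\hat\Lambda$, plus a remainder whose bound does not involve the jammer. For an empty scene, $R=0$, the probability of a click is at most $d/M$, however strong the jammer is. This bound on false echoes also holds when the conversion is incomplete. For a single bin with reflectance $\kappa$ and brightness $N_B$, the click probability obeys, at every $M$,
\begin{equation}
\|W|\Psi\rangle\|^2\ge\frac{\kappa}{1+N_B}.
\label{click}
\end{equation}
The right-hand side was obtained for thermal light as $M\to\infty$ in Ref.~\cite{pannu1}. Equation~(\ref{click}) shows that a phase-matched laser, squeezed light or any other state of the same brightness cannot push the probability below it.

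To transmit a general state $\rho$ of $k$ modes, we divide it equally among $L$ blocks with a multiport beam splitter. A block that receives one photon emits the pair in Eq.~(\ref{pair}), a block that receives none emits nothing, and multiple occupations are discarded. The sum-frequency outputs of the blocks are recombined by a second multiport, and its symmetric port is kept. We call this device the converter. It never emits more photons than it is given. The blocks interfere because, in the relevant part of Eq.~(\ref{main}), the up-conversion returns the background to its original state and so erases the record of which block was used. This is the mechanism of induced coherence.

Let $\mathcal L_A$ be the pure-loss channel with amplitude matrix $A$, that is, Eq.~(\ref{scene}) with $R=A$ and a vacuum background. Our second result holds for any joint state of the background in the $L$ blocks. There are random matrices $A$ and $\Lambda$, whose distribution does not depend on the input, such that
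\begin{equation}
\begin{gathered}
\big\|\rho_{\rm out}-\E\,\mathcal L_A(\rho)\big\|_1\le C/\sqrt L,\\
\|A-\Lambda R\|\le\sqrt{d/M},\qquad 0\le\Lambda\le1 ,
\end{gathered}
\label{converter}
\end{equation}
for every input $\rho$ with at most $n$ photons, which may be entangled with any ancilla. The constant $C$ depends only on $n$, $k$ and $d$. If the background has finite energy, then in addition
\begin{equation}
\Lambda\ge(1-d/M)(1+N)^{-1/2},
\label{lambda}
\end{equation}
where $N\ge0$ is a random matrix whose mean is the brightness matrix averaged over the blocks. If the blocks are independent, $A$, $\Lambda$ and $N$ are not random. For large $L$ and $M$, every jammer therefore acts as attenuation, possibly fluctuating, and adds no photons.

For thermal light this attenuation cannot be improved. Suppose that, with the probe off, the received light in each slot is an independent thermal state with a known brightness matrix $N$, the same for all scenes under consideration. This is the usual convention \cite{tan,nairgu}. Denote the resulting channel by $\mathcal T_{R,N}$. Then
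\begin{equation}
\mathcal T_{R,N}\ \simeq\ \mathcal L_{(1+N)^{-1/2}R},
\label{equiv}
\end{equation}
in the following sense. One use of the right-hand side followed by an amplifier gives the left-hand side exactly. Conversely, $LM$ uses of the left-hand side, with the converter and a fixed attenuator, give the right-hand side on inputs of at most $n$ photons. The error is $O(L^{-1/2}+M^{-1/2})$, uniformly in $R$ and $N$. Neither simulation uses knowledge of $R$ or increases the number of transmitted photons.

Any protocol with boundedly many calls, and boundedly many photons per call, can thus be moved from one channel to the other with arbitrarily small error. The protocol may be adaptive and may use squeezed, number or entangled states. When modes are free, the two channels have the same optimal performance for every bounded cost function, whether the task is detection, ranging or imaging. In particular, the complete noise immunity that one might hope for in a QuIC LiDAR is impossible: a white background costs a factor $1+N_B$ in reflectance, and nothing more.

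We now consider ranging under attack. An object of reflectance $0<\kappa<1$ lies in one of $d\ge2$ equally likely bins $h$, so that $R=\sqrt\kappa\,e^{i\theta}e_h$, where $e_h$ is a unit basis vector. The phase $\theta$ is uniformly random and constant during the run. A protocol has an integer photon budget $n$ if, in every background, it sends on average at most $n$ photons into an empty scene. This includes all nonadaptive protocols of mean photon number $n$, and all adaptive ones that never exceed $n$. The jammer may send any state whose mean brightness in each bin, averaged over the run, is at most $N_B$. Define
\begin{equation}
F(X)=\Big(1-\frac{\kappa}{1+X}\Big)^n ,
\end{equation}
and let $\bar F$ be the least concave function above $F$ on $X\ge0$. Our third result is the exact minimax error probability,
\begin{equation}
\inf_{\rm protocols}\ \sup_{\rm jammers}P_e=\Big(1-\frac1d\Big)\bar F(N_B).
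\label{minimax}
\end{equation}
It is reached within $2\sqrt{n(d-1)/M}$ by sending $n$ pairs, passing each reference photon through single-bin receivers in order, and reporting the first bin that clicks. No photons are spent on scanning a delay line. The optimal attack is thermal light that is either off or on for the whole run. At fixed $N_B>0$ and large $n$, it gives $\bar F(N_B)\sim N_B/(e\kappa n)$, a quantum counterpart of the inverse-linear law for pulsed jamming \cite{simon}. For a steady thermal background the optimum is $(1-1/d)F(N_B)$. In this special case the achievability is essentially that of Refs.~\cite{pannu1,pannu2}.

Equation~(\ref{equiv}) also gives results that need coherence between different photon numbers. Suppose that $\theta$ is known and the background is thermal, as in Refs.~\cite{zhuang,liao,jeon}. Let $P_e^*(n)$ be the infimum of the ranging error over nonadaptive protocols of mean photon number at most $n$, with any number of modes and any reference. Then
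\begin{equation}
\lim_{n\to\infty}-\frac{\ln P_e^*(n)}{n}=-2\ln\Big(1-\frac{\kappa}{1+N_B}\Big)
\label{exponent}
\end{equation}
for every $0<\kappa<1$, $N_B\ge0$ and $d\ge2$. This is twice the exponent of independent Bell pairs with click detection, and its leading term is the value $2\kappa/N_B$ of Ref.~\cite{zhuang}. It is attained by feeding the converter with a superposition of a few geometrically spaced photon numbers.

In conclusion, a LiDAR that detects only up-converted photons can turn any injected light into loss. This removes the stimulated noise of the QuIC LiDAR and reduces photon-limited sensing in thermal noise to the noiseless problem. We report no experiment, and the requirements are severe. The reference must be stored, the scene must stay coherent over many slots, and ranging needs $M\gg nd$, a cost in dimension already stressed for Bell-state detection \cite{shapiro}. Efficient three-wave mixing of single photons is also far beyond bulk crystals. The false-echo bound, which needs no minimum conversion efficiency, is the natural first prediction to test.

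\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\large\bf Supplementary Materials}\end{center}

\section*{I. The up-conversion receiver}

We complete Eq.~(\ref{scene}) to a passive unitary by adding lost output modes. Inputs and outputs are then two bases of one set of modes. Let $\mathcal H$ be their Fock space, tensored with the system that purifies the background. The operator $K$ maps $\C^M\otimes\mathcal H$ to $\C^d\otimes\mathcal H$, and
\begin{equation}
\Gamma=M+\sum_{h,h'}|h\rangle\langle h'|\otimes\sum_jb^\dagger_{h'j}b_{hj}.
\end{equation}
On states with $q$ received photons, the second term is the sum of the $q$ transpositions that exchange the label $h$ with the bin label of one photon. This is a Jucys-Murphy element acting on $(\C^d)^{\otimes(q+1)}$. Its eigenvalues are contents (column index minus row index) of boxes in Young diagrams with at most $d$ rows \cite{ov}. Hence $\Gamma\ge M-d+1$. It follows that $WW^\dagger=1$, that $\Pi=W^\dagger W$ is a projector, and that $0\le\hat\Lambda\le1$.

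To realize $W$, let $a_j$ be the reference modes, $\tilde c_h$ intermediate modes and $c_h$ the output modes, with
\begin{equation}
H=g(t)\sum_{h,j}\tilde c_h^\dagger a_jb_{hj}+\Omega(t)\sum_hc_h^\dagger\tilde c_h+{\rm h.c.}
\end{equation}
For an eigenvector $\varphi$ of $\Gamma$ with eigenvalue $\lambda$, the states $W^\dagger\varphi$, $\varphi_{\tilde c}$ and $\varphi_c$ form a closed three-level system with couplings $g\sqrt\lambda$ and $\Omega$. Its zero-energy state is proportional to $\Omega W^\dagger\varphi-g\sqrt\lambda\,\varphi_c$. Passing adiabatically from $g=0$ to $\Omega=0$, as in stimulated Raman adiabatic passage \cite{stirap}, maps $W^\dagger\varphi$ to $-\varphi_c$ with no dynamical phase. We drop the fixed sign and use this ideal limit throughout. The kernel of $K$ is uncoupled at all times, so for any $g(t)$ and $\Omega(t)$ the click probability is at most $\langle\Pi\rangle$.

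\section*{II. Proof of Eqs.~(\ref{main}) and (\ref{click})}

We first prove a Gaussian identity, using Stein's integration by parts \cite{stein}.

\emph{Lemma.} Let $M>d$, let $\xi$ be a row of $M$ independent standard complex Gaussians, and let $y=v\xi+\zeta$, where the column $v\in\C^d$ and the $d\times M$ matrix $\zeta$ are fixed. There is a random column $\eta\in\C^M$ with
\begin{equation}
y\eta=y\xi^\dagger-(M-d)v,\qquad \E\|\eta\|^2=d .
\label{lemma}
\end{equation}

\emph{Proof.} If $v=0$, take $\eta=P\xi^\dagger$, where $P$ is a fixed projector of rank $d$ with $yP=y$. Otherwise, choose a basis with $v=\|v\|e_1$. The rows $y_2,\dots,y_d$ are then fixed. Choose a projector $P$ of rank $d-1$ with $y_hP=y_h$ for $h\ge2$. Put $m=M-d+1\ge2$ and
\begin{equation}
w=\frac{y_1(1-P)}{\|v\|},\qquad D=w\xi^\dagger,\qquad
\eta=P\xi^\dagger+w^\dagger\,\frac{D-(m-1)}{\|w\|^2}.
\end{equation}
Since $y_hw^\dagger=0$ for $h\ge2$ and $y_1w^\dagger=\|v\|\|w\|^2$, the first equation in (\ref{lemma}) holds. The two terms of $\eta$ are orthogonal, and the first has mean squared norm $d-1$.

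In coordinates on the $m$-dimensional range of $1-P$, we have $w=\xi+\mu$ with $\mu$ fixed. We use $\E[\xi_jG]=\E[\partial G/\partial\bar\xi_j]$ together with
\begin{equation}
\sum_j\frac{\partial}{\partial\bar\xi_j}\frac{\bar w_j}{\|w\|^2}=\frac{m-1}{\|w\|^2},\qquad \frac{\partial D}{\partial\bar\xi_j}=w_j .
\end{equation}
The real dimension is at least four, so $I=\E\|w\|^{-2}$ is finite and there is no boundary term at $w=0$. Therefore
\begin{equation}
\E\frac{\bar D}{\|w\|^2}=(m-1)I,\qquad
\E\frac{|D|^2}{\|w\|^2}=(m-1)\,\E\frac{D}{\|w\|^2}+1=(m-1)^2I+1 .
\end{equation}
Expanding the square gives $\E[|D-(m-1)|^2/\|w\|^2]=1$. \hfill$\square$

To prove Eq.~(\ref{main}), we use the coherent states $|\alpha\rangle$ of all modes. Here $\alpha=(x,z)$, with a $k\times M$ matrix $x$ for the probe and a $d\times M$ matrix $z$ for the background. The received amplitudes are $y=Rx+(1-RR^\dagger)^{1/2}z$. Write $\varphi(\alpha)=\langle\alpha|\varphi\rangle$, which is a vector in the remaining tensor factors. Inner products are integrals over $\alpha$, and a creation operator acts as multiplication by the conjugate amplitude. With $\xi=u^\dagger x$,
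\begin{equation}
\sqrt M\,\Psi_u(\alpha)=\xi^\dagger\otimes J(\alpha),\qquad (K^\dagger\varphi)(\alpha)=y^\dagger\varphi(\alpha).
\end{equation}
The probe modes of $|J\rangle$ are in vacuum. Under the probability density $\|J(\alpha)\|^2$, the entries of $x$ are thus standard complex Gaussians, independent of each other and of $z$. We have $y=v\xi+\zeta$ with $v=Ru$, and $\zeta=R(1-uu^\dagger)x+(1-RR^\dagger)^{1/2}z$ is independent of $\xi$. We apply the lemma conditionally on $\zeta$. For any $\varphi\in\C^d\otimes\mathcal H$ of bounded photon number,
\begin{equation}
\sqrt M\langle K^\dagger\varphi|\Psi_u\rangle-(M-d)\langle\varphi|v\otimes J\rangle
=\int d\alpha\,\big\langle y^\dagger\varphi(\alpha)\big|\eta\otimes J(\alpha)\big\rangle .
\end{equation}
By the Cauchy-Schwarz inequality, the modulus is at most $\sqrt d\,\|K^\dagger\varphi\|$. Take $\varphi=\Gamma^{-1/2}\psi$, so that $K^\dagger\varphi=W^\dagger\psi$ has norm $\|\psi\|$. Then
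\begin{equation}
\big|\langle\psi|\,W\Psi_u-\hat\Lambda(v\otimes J)\rangle\big|\le\sqrt{d/M}\,\|\psi\|
\end{equation}
on a dense set of vectors $\psi$, which proves Eq.~(\ref{main}). No assumption on the energy of the background was made. For $d=1$, $R=0$ and $q$ background photons, the click probability is $q/[M(M+q-1)]$, so the bound is approached as $q\to\infty$.

For Eq.~(\ref{click}), let $d=k=1$ and $R=r$ with $|r|^2=\kappa$. Since $[b_j,\beta_j^\dagger]=r$ and $\beta_j|J\rangle=0$, we have $\langle J|K|\Psi\rangle=\sqrt M\,r$. Writing $K=\Gamma^{1/2}W$,
\begin{equation}
\kappa M=|\langle\Gamma^{1/2}J|W\Psi\rangle|^2\le\langle J|\Gamma|J\rangle\,\|W\Psi\|^2=M(1+N_B)\,\|W\Psi\|^2 .
\end{equation}

\section*{III. Proof of Eqs.~(\ref{converter}) and (\ref{lambda})}

Dividing a mode so finely that each part holds at most one photon is a known device \cite{andersen}. Let $s_i$ be the input modes and $s_{\ell i}$ the modes of block $\ell$, so that $s_{\ell i}$ equals $s_i/\sqrt L$ plus modes in vacuum. The output modes are $c_h=L^{-1/2}\sum_\ell c_{\ell h}$. In this section, all constants in $O(\cdot)$ depend only on $n$, $k$ and $d$.

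\emph{One block.} Let $V$ be the isometry of one block, acting on its input modes and its background. On the vacuum input it leaves the background alone. On one photon $u$ it gives $W\Psi_u\oplus(1-\Pi)\Psi_u$. Two or more photons are sent to a dump. Let $P^0$ be the vacuum projector of the input modes of the block. The output holds at most one photon, and does so only for a one-photon input. Removing that photon leaves no reference photon and an empty dump, which among all outputs of $V$ occurs only for the vacuum input. Therefore, suppressing the block label,
\begin{equation}
V^\dagger c_hV=\sum_iP^0s_i\otimes\hat A_{hi},\qquad
V^\dagger c^\dagger_{h'}c_hV=\sum_{i',i}s_{i'}^\dagger P^0s_i\otimes\hat B_{h'i'hi},
\label{block}
\end{equation}
where $\hat A_{hi}$ and $\hat B_{h'i'hi}$ act on the background and have norm at most one. Normally ordered products with two annihilation or two creation operators vanish.

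For a background state $\sigma$ of the block, purified by $|J\rangle$, define $A_\sigma={\rm tr}(\sigma\hat A)$ and $\Lambda_\sigma=\langle J|\hat\Lambda|J\rangle$. Then $A_\sigma u=\langle J|W\Psi_u\rangle$, and Eq.~(\ref{main}) gives
\begin{equation}
\|A_\sigma\|\le1,\qquad\|A_\sigma-\Lambda_\sigma R\|\le\sqrt{d/M},\qquad0\le\Lambda_\sigma\le1 .
\label{oneblock}
\end{equation}

\emph{Moments.} Let $O$ be an ancilla operator with $\|O\|\le1$, and consider the output moment
\begin{equation}
\mathcal M=\langle O\,c^\dagger_{h'_1}\cdots c^\dagger_{h'_p}c_{h_1}\cdots c_{h_q}\rangle,\qquad p,q\le n .
\end{equation}
Expanding each $c_h$ gives $L^{p+q}$ terms, indexed by $p+q$ block labels, with prefactor $L^{-(p+q)/2}$. By Eq.~(\ref{block}), each nonzero term is a sum of $O(1)$ products of two factors. The first is a background expectation of modulus at most one. The second is
\begin{equation}
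\langle O\,s^\dagger_{\ell'_1i'_1}\cdots s^\dagger_{\ell'_pi'_p}\,P^0_S\,s_{\ell_1i_1}\cdots s_{\ell_qi_q}\rangle
=L^{-(p+q)/2}\big[\langle O\,s^\dagger_{i'_1}\cdots s^\dagger_{i'_p}s_{i_1}\cdots s_{i_q}\rangle+O(1/L)\big],
\end{equation}
where $P^0_S$ is the vacuum projector of the set $S$ of blocks that occur. Indeed, each $s_{\ell i}$ acts on the input as $s_i/\sqrt L$. Also, $1-P_S^0$ is bounded by the photon number in $S$, whose mean is at most $n|S|/L$ in the normalized bra and ket, so the Cauchy-Schwarz inequality applies. Terms with a repeated label form a fraction $O(1/L)$ of all terms. With $\sigma$ now the joint background state,
\begin{equation}
\mathcal M=\sum_{i',i}\langle O\,s^\dagger_{i'_1}\cdots s_{i_q}\rangle\;
\frac1{L^{p+q}}\sum_{\text{distinct }\ell',\ell}{\rm tr}\Big[\sigma\prod_{a=1}^p\hat A^{(\ell'_a)\dagger}_{h'_ai'_a}\prod_{a=1}^q\hat A^{(\ell_a)}_{h_ai_a}\Big]+O(1/L).
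\label{moment}
\end{equation}

\emph{The random matrices.} We use a fictitious measurement, as in proofs of de Finetti theorems \cite{brandao}. The entries of $\hat A$ have $2dk$ Hermitian real and imaginary parts. In each block, pick one such part $X$ uniformly at random and measure $\{(1\pm X)/2\}$. Let $Z_\ell$ be the matrix with $\pm2dk$ (or $\pm2dk\,i$ for an imaginary part) in the corresponding entry and zeros elsewhere. Products of entries of $Z_\ell$ and their conjugates over distinct blocks then have exactly the expectations that appear in Eq.~(\ref{moment}). The background factor there is thus the corresponding moment of $Z=L^{-1}\sum_\ell Z_\ell$, up to $O(1/L)$.

Let $\sigma_\ell$ be the state of block $\ell$ conditioned on the choices and outcomes in the earlier blocks, and define
\begin{equation}
A=\frac1L\sum_\ell A_{\sigma_\ell},\qquad\Lambda=\frac1L\sum_\ell\Lambda_{\sigma_\ell},\qquad N=\frac1L\sum_\ell N_{\sigma_\ell},
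\end{equation}
where $N_{\sigma_\ell}$ is the brightness matrix of $\sigma_\ell$. These matrices do not depend on the input, and they are not random if the blocks are independent. The second line of Eq.~(\ref{converter}) follows by averaging Eq.~(\ref{oneblock}).

The matrices $Z_\ell-A_{\sigma_\ell}$ are bounded martingale differences, so $\E\|Z-A\|=O(L^{-1/2})$. We may therefore replace $Z$ by $A$ in the moments at this cost. The channel $\mathcal L_A$ acts on normally ordered moments by the substitution $c=As$. Hence $\mathcal M$ equals the same moment of $\E\,\mathcal L_A(\rho)$ up to $O(L^{-1/2})$, uniformly in $O$.

Both states have at most $n$ photons in $d$ modes. On that space, every Fock-basis matrix unit is a fixed linear combination of normally ordered monomials with $p,q\le n$, as one sees by expanding the vacuum projector ${:}\exp(-\sum_hc_h^\dagger c_h){:}$. The finitely many ancilla-valued matrix elements of the two states thus differ by $O(L^{-1/2})$ in trace norm. This proves Eq.~(\ref{converter}).

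\emph{The attenuation.} Let $\langle\cdot\rangle$ denote the $d\times d$ matrix obtained by taking the expectation in $\sigma_\ell$ and averaging over $\ell$. For an operator $X$ bounded below by a positive constant, and $Y=\langle X\rangle^{-1}$, the form inequality $X^{-1}\ge2Y-YXY$ gives $\langle X^{-1}\rangle\ge\langle X\rangle^{-1}$. Apply this to $X=\Gamma/M+t$, use $\langle\Gamma/M\rangle=1+N$, and integrate against $dt/(\pi\sqrt t)$ over $t>0$. The result is $\langle(\Gamma/M)^{-1/2}\rangle\ge(1+N)^{-1/2}$, which is Eq.~(\ref{lambda}). Finally, the mean of $\sigma_\ell$ is the unconditioned state of block $\ell$, so $\E N$ is the average brightness matrix.

\section*{IV. Proof of Eq.~(\ref{equiv})}

We work in an eigenbasis of $N$, with eigenvalues $N_h$. A quantum-limited amplifier of gain $1+N_h$ in each output mode multiplies the amplitude by $(1+N_h)^{1/2}$ and adds $N_h$ thermal photons. Applied after $\mathcal L_{(1+N)^{-1/2}R}$, it gives $\mathcal T_{R,N}$. This direction is the known decomposition \cite{caruso,nairgu}.

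For the other direction, the blocks are independent, so $A$ and $\Lambda$ are not random. The matrix $\Lambda$ depends only on the received thermal state, and hence not on $R$. That state is invariant under a separate phase shift of each eigenmode, so $\Lambda$ is diagonal. By Eq.~(\ref{lambda}), the diagonal matrix
\begin{equation}
B=(1-d/M)(1+N)^{-1/2}\Lambda^{-1}
\end{equation}
is a contraction. Following the converter by the attenuator $\mathcal L_B$ gives $\mathcal L_{BA}$ up to $C/\sqrt L$, with
\begin{equation}
\|BA-(1+N)^{-1/2}R\|\le\sqrt{d/M}+d/M .
\end{equation}
On inputs with at most $n$ photons, the matrix elements of $\mathcal L_A$ are polynomials in the entries of $A$ and their conjugates. The channel is therefore Lipschitz in $A$ on the set of contractions, with a constant depending only on $n$, $k$ and $d$, also in the presence of an ancilla. This gives the stated error. In an adaptive protocol, the errors of the individual calls add, by the triangle inequality and the contractivity of the trace norm.

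\section*{V. Proof of Eq.~(\ref{minimax})}

\emph{Lower bound.} Let the background be thermal with brightness $X$ in all bins, and put $\gamma=\kappa/(1+X)$. By Sec.~IV, we may absorb the amplifier into the protocol and consider the noiseless scene of reflectance $\gamma$. We purify the protocol, which has finitely many calls. In each call, the creation operator of a probe mode becomes $\sqrt\gamma\,e^{i\theta}b_h^\dagger+\sqrt{1-\gamma}\,e^\dagger$, where $e$ is a fresh lost mode that is never touched again. The final state is then $\sum_{m\ge0}e^{im\theta}|\Phi_{m,h}\rangle$, where $m$ counts all returned photons. Averaging over $\theta$ removes the cross terms between different $m$.

The term $m=0$ does not depend on $h$. It equals $(1-\gamma)^{\hat n/2}|\Phi_\emptyset\rangle$, where $|\Phi_\emptyset\rangle$ is the final state for an empty scene and $\hat n$ counts the photons in the lost modes. By Jensen's inequality and the photon budget, its weight is
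\begin{equation}
\langle\Phi_\emptyset|(1-\gamma)^{\hat n}|\Phi_\emptyset\rangle\ge(1-\gamma)^n=F(X).
\end{equation}
On this term any decision is wrong with probability $1-1/d$, so $P_e\ge(1-1/d)F(X)$. The jammer may draw $X$ from any distribution with mean $N_B$. The supremum of $\E F(X)$ over these distributions is $\bar F(N_B)$.

\emph{Upper bound.} We send one pair in each of $n$ blocks. Let $\Pi_{i\ell}$ be the projector of the single-bin receiver for bin $i$ in block $\ell$, and let $Q_i=\prod_\ell(1-\Pi_{i\ell})$. We measure $Q_1,\dots,Q_{d-1}$ in order and report the first bin with a click. If there is none, we report bin $d$.

Let $h$ be the true bin and $|\Phi\rangle$ the purified state before the measurements. For $i<h$, Eq.~(\ref{main}) with one bin and $R=0$ gives $\|(1-Q_i)\Phi\|^2\le n/M$. We follow the argument of Sen \cite{sen}. Set $\Phi_0=\Phi$ and $\Phi_i=Q_i\Phi_{i-1}$. The decomposition $\Phi-\Phi_i=(1-Q_i)\Phi+Q_i(\Phi-\Phi_{i-1})$ is orthogonal, so
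\begin{equation}
\|\Phi-\Phi_{h-1}\|^2\le\delta^2,\qquad\delta=\sqrt{n(d-1)/M}.
\end{equation}
The success probability is $\|(1-Q_h)\Phi_{h-1}\|^2$ for $h<d$, and $\|\Phi_{d-1}\|^2$ for $h=d$. The error is thus at most $\langle\Phi|Q_h|\Phi\rangle+2\delta$ in the first case and $2\delta$ in the second.

It remains to bound $\langle Q_h\rangle$. Define an operator $0\le E_\ell\le1$ on the background modes of bin $h$ in block $\ell$ by $\langle J|E_\ell|J\rangle=\langle\Psi|\Pi_{h\ell}|\Psi\rangle$. Then $\langle Q_h\rangle={\rm tr}[\sigma\bigotimes_\ell(1-E_\ell)]$. Let
\begin{equation}
\hat X_\ell=\frac{1-\kappa}{M}\sum_{j\in\ell}\epsilon_{hj}^\dagger\epsilon_{hj},
\end{equation}
whose mean is the received brightness in that block. The projector $\Pi_{h\ell}$ conserves the number of received and lost photons, and the pair contributes exactly one probe photon. Hence $E_\ell$ commutes with $\hat X_\ell$. Applying Eq.~(\ref{click}) in each eigenspace gives $E_\ell\ge\kappa/(1+\hat X_\ell)$. Let $X_1,\dots,X_n$ have the joint distribution of these commuting operators in $\sigma$. By the inequality of arithmetic and geometric means and Jensen's inequality,
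\begin{equation}
\langle Q_h\rangle\le\E\prod_{\ell=1}^n\Big(1-\frac\kappa{1+X_\ell}\Big)\le\frac1n\sum_{\ell=1}^n\E F(X_\ell)\le\bar F(N_B).
\end{equation}
The last step uses that $\bar F$ is concave and nondecreasing. Averaging over $h$ gives $P_e\le(1-1/d)\bar F(N_B)+2\delta$, and $M\to\infty$ proves Eq.~(\ref{minimax}).

If the blocks are independent and each has brightness at most $N_B$, then Eq.~(\ref{click}) gives $\langle Q_h\rangle\le F(N_B)$ directly. Together with the lower bound, this gives the thermal optimum $(1-1/d)F(N_B)$.

Finally, $F''(X)$ has the sign of $(n+1)\kappa-2(1+X)$. Thus either $\bar F=F$, or $\bar F$ follows a chord from $X=0$ to a point of tangency and equals $F$ beyond it. The optimal jammer therefore uses at most one nonzero brightness. The slope of the chord is $\max_X[F(X)-F(0)]/X$, which is asymptotic to $1/(e\kappa n)$ as $n\to\infty$, with the maximum at $X\sim\kappa n$.

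\section*{VI. Proof of Eq.~(\ref{exponent})}

Let $\chi=1-\kappa/(1+N_B)$ and set $\theta=0$. By Eq.~(\ref{equiv}), it suffices to treat the noiseless scene, provided that the probe achieving the bound has bounded photon number.

For the lower bound we use the fidelity argument of Ref.~\cite{nairgu}. For two different bins, the output states, including the lost modes, have overlap $\langle\chi^{\hat n}\rangle\ge\chi^n$, where $\hat n$ is the photon number of the probe. The error in distinguishing these two bins is at least $\chi^{2n}/4$. Averaging over pairs of bins gives $P_e^*(n)\ge\chi^{2n}/4$.

For the upper bound, fix an integer $S$ with $\chi^{-S}>2$. For a large integer $n_0$, define $n_{\nu+1}=\lfloor n_\nu/\chi\rfloor$, so that $n_0<n_1<\dots<n_S$ and $n_S\ge2n_0$. Take the state
\begin{equation}
\sum_{\nu=0}^S\sqrt{p_\nu}\,|n_\nu\rangle_{\rm probe}|\nu\rangle_{\rm ancilla},\qquad p_1=\dots=p_S=\frac1{n_0},\quad p_0=1-\frac S{n_0}.
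\end{equation}
Its mean photon number is $n_0+O(1)$, so we can take $n_0=n-O(1)$.

The receiver measures the number $l$ of lost photons, which is $n_\nu$ minus the total number returned, without learning $\nu$. Given $l$, the unnormalized state is pure and has the form $|v_l\rangle+|w_{l,h}\rangle$. The vector $|v_l\rangle$ contains no returned photon and does not depend on $h$. The vectors $|w_{l,h}\rangle$ have equal norms and are orthogonal to $|v_l\rangle$ and to each other. If $l$ is not one of the $n_\nu$, then $|v_l\rangle=0$ and there is no error.

For $l=n_\nu$ with $\nu<S$, put $a=\|v_l\|^2\le\chi^{n_0}$ and $b=\|w_{l,h}\|^2$. The integer $n_\nu=\lfloor(n_{\nu+1}+1)\chi\rfloor$ is a most likely value of the binomial distribution with parameters $n_{\nu+1}$ and $\chi$. Hence
\begin{equation}
b\ge\frac{p_{\nu+1}}{n_{\nu+1}+1}=\frac1{n_0(n_{\nu+1}+1)} .
\end{equation}
The Gram matrix of the $d$ states has entries $a+b\,\delta_{hh'}$. Each off-diagonal entry of its square root is $(\sqrt{b+da}-\sqrt b)/d\le a/(2\sqrt b)$. The square-root measurement \cite{pgm} therefore contributes an error of at most $(d-1)a^2/(4b)=O(n_0^2)\chi^{2n_0}$. The remaining case $l=n_S$ has probability at most $\chi^{n_S}\le\chi^{2n_0}$. Altogether $P_e^*(n)\le O(n^2)\chi^{2n}$, which proves Eq.~(\ref{exponent}).

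\end{document}
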